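\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The expansion of the harmonic potential]{Necessary and sufficient conditions for the expansion of the discrete harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the random walks whose harmonic potential has an asymptotic expansion with a prescribed remainder, of any polynomial order or exponentially small. For bounded walks we show that the terms of the expansion grow factorially.
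\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a random walk on a lattice of dimension $d\ge2$, and let $P_n$ be its distribution after $n$ steps. Its harmonic potential is
\[
a(z)=\sum_{n\ge0}\big(P_n(0)-P_n(z)\big).
\]
For the simple walk on $\mathbb Z^2$, St\"ohr \cite{St} proved that
\begin{equation}\label{eq:stohr}
a(z)=\tau\log|z|+\lambda+O(|z|^{-2})
\end{equation}
with $\tau=2/\pi$. This is the beginning of a series. Kozma and Schreiber \cite[theorem 1]{KS} showed that every bounded walk without drift satisfies, in suitable coordinates and for every $K$,
\begin{equation}\label{eq:series}
a(z)=\lambda+\sum_{0\le k<K}U_k(z)+O(|z|^{2-d-K}).
\end{equation}
Here $U_0$ is the continuous potential. For $k\ge1$, $U_k$ is homogeneous of degree $2-d-k$ and, as they observed, has mean zero on spheres. Fukai and Uchiyama \cite{FU} and Uchiyama \cite{U} had obtained such expansions for unbounded walks under moment conditions, and Uchiyama gave examples showing the sharpness of conditions of that type. For symmetric steps obeying a pointwise bound, the error after the leading term is estimated in \cite{Ha,LS}. These results give sufficient conditions, and treat one order at a time.

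Our main result, theorem \ref{thm:iff}, is a necessary and sufficient condition. It covers all dimensions $d\ge2$ and all remainders $|z|^{2-d-s}\ell(|z|)$ with $s>0$ and $\ell$ slowly varying, and no moment is assumed in advance. For instance, if $d\le3$ and $s$ is not an integer, then a walk without drift has an expansion with mean zero corrections and remainder $O(|z|^{2-d-s})$ if and only if $\PP(|R|>r)=O(r^{-s-2})$. For integer $s$ one must also control the truncated moments of order $s+2$, but only those of \emph{biharmonic} polynomials. For $d\ge4$ there is one more condition, which limits the clustering of long steps. As an example, a walk in $\mathbb C$ satisfies (\ref{eq:stohr}) with some $\tau>0$ if and only if $\PP(|R|>r)=O(r^{-4})$,
\[
\EE R=\EE R^2=\EE R^3=\EE R^2\bar R=0,
\]
and $\EE(R^4;|R|\le r)$ and $\EE(R^3\bar R;|R|\le r)$ are bounded in $r$.

The first two conditions are analogous to those of Ibragimov \cite{I} for the Edgeworth expansion. That clustering can spoil the asymptotics goes back to Williamson \cite{W}; compare the criterion of Caravenna and Doney \cite{CD} for the strong renewal theorem. The proof compares $R$ with a finitely supported model having the same low moments, as is done to second order in \cite{LS}. It then inverts a convolution in a Banach algebra, a device familiar from renewal theory \cite{E} and applied to Green functions in \cite{BHK}. The algebra is chosen here so that the argument can be run in both directions.

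Next we let $K$ vary. By theorem \ref{thm:exp}, the constant in (\ref{eq:series}) is at most $C^KK!$ if and only if the steps have an exponential moment. In particular, for the walks considered in \cite{KS} the series determines $a(z)$ up to $O(e^{-c|z|})$. For none of those walks can the factorial be improved.

The last section answers a question left open in \cite{KS}, by proving that all the coefficients of the corrections for the simple walk on $\mathbb Z^2$ have the same sign.

\subsection{Standard definitions}

$Z\subset\RR^d$ is a lattice of full rank, $d\ge2$, and $\vol Z$ is the volume of its cell. A walk on $Z$ is assumed to be able to reach every point. We write $R$ also for one step, and $p$ for its law. The walk is \emph{standard} if its mean is zero and its covariance is the identity. Any walk with mean zero and finite variance is a linear image of a standard one.

We put $\ang x=2+|x|$ and $\chi_r(x)=\chi(x/r)$ for test functions $\chi$. We fix a smooth $\varphi$ with values in $[0,1]$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge\frac34$. For a homogeneous function, $\|h\|$ is the maximum of $|h|$ on the unit sphere. The constants $c,C>0$ may change from line to line.

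Let $\Delta f=p*f-f$, with adjoint $\Delta^*f(x)=\EE f(x+R)-f(x)$, and let $\delta$ be the indicator of $0$. For every walk the series defining $a$ converges, $p*|a|$ is finite and $\Delta a=\delta$. This is clear for transient walks, and is in \cite[\S\S12--13]{Sp} for recurrent ones.

The continuous Laplacian and Dirac mass are $\Delta_C$ and $\delta_C$. Let $U_0$ be the multiple of $|x|^{2-d}$ (of $\log|x|$ if $d=2$), and $N_C$ the multiple of $|x|^{4-d}$ (of $|x|^{4-d}\log|x|$ if $d=2,4$), for which
\[
\tfrac12\Delta_CU_0=\tfrac14\Delta_C^2N_C=\vol Z\cdot\delta_C .
\]
A function is biharmonic if $\Delta_C^2$ annihilates it.

Let $Z^*=\{\xi:\xi\cdot Z\subset2\pi\mathbb Z\}$, $T=\RR^d/Z^*$ and $dm=(2\pi)^{-d}\vol Z\,d\xi$. We write $\hat u(\xi)=\sum u(y)e^{iy\cdot\xi}$ and, in the sense of distributions, $\FF h(x)=\int_{\RR^d}h(\xi)e^{-ix\cdot\xi}dm$. With $\psi=1-\hat p$, a standard walk satisfies
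\begin{equation}\label{eq:fourier}
a(z)=\int_T\frac{1-e^{-iz\cdot\xi}}{\psi(\xi)}\,dm .
\end{equation}
Expanding around $\psi\approx\frac12|\xi|^2$ gives formally $1/\psi=\sum_{k\ge0}h_k$. The term $h_k$ depends only on the moments of order at most $k+2$, and lies in the space $\mathcal H_k$ of functions $Q(\xi)/|\xi|^{2k+2}$ with $Q$ a homogeneous polynomial of degree $3k$. As usual (see e.g.\ \cite{M}), the corrections are
\[
U_k=-\FF h_k\quad\text{on }\RR^d\setminus\{0\},\qquad k\ge1 .
\]
Adding $m_\alpha$ to the moments of order $|\alpha|=k+2$ adds $4|\xi|^{-4}\sum m_\alpha(i\xi)^\alpha/\alpha!$ to $h_k$, and so it adds to $U_k$ the function
\begin{equation}\label{eq:top}
-\sum_{|\alpha|=k+2}\frac{m_\alpha}{\alpha!}(-\partial)^\alpha N_C .
\end{equation}

\section{The comparison approach}

Let $s>0$ and $\eps(r)=r^{-s}\ell(r)$, where $\ell$ is positive, continuous and slowly varying. We use the basic properties of such functions \cite[chapter 1]{BGT}, such as $\sup_{t\ge cr}\eps(t)=O(\eps(r))$, without comment. Put $\kappa_r(x)=\ang x^{4-d}$ if $d\ge5$, and $\kappa_r(x)=\log(r/\ang x)$ if $d=4$.

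\begin{thm}\label{thm:iff}
For any random walk $R$ on $Z$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are a constant $\lambda$ and real continuous functions $V_k$ on $\RR^d\setminus\{0\}$, homogeneous of degree $2-d-k$ and with mean zero on the unit sphere, such that
\begin{equation}\label{eq:main}
a(z)=U_0(z)+\lambda+\sum_{1\le k\le s}V_k(z)+O\big(|z|^{2-d}\eps(|z|)\big).
\end{equation}
\item[(b)] $R$ is standard and satisfies the following three conditions.
\begin{enumerate}
\item[(T)] $\PP(|R|>r)=O(r^{-2}\eps(r))$.
\item[(B)] If $s$ is an integer, then for every real homogeneous biharmonic polynomial $H$ of degree $s+2$ there is a constant $c_H$ with
\[\EE\big(H(R);|R|\le r\big)=c_H+O(\ell(r)).\]
\item[(L)] If $d\ge4$, then as $z\to\infty$ in $Z$,
\[\sum_{|y-z|\le|z|/2}p(y)\,\kappa_{|z|}(z-y)=O\big(|z|^{2-d}\eps(|z|)\big).\]
\end{enumerate}
\end{enumerate}
When they hold, $V_k=U_k$ for $k<s$.
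\end{thm}

The normalization of the leading term only fixes the coordinates. The role of the mean zero requirement is explained after the proof.

A \emph{model} is a finitely supported real function $p_0$ on $Z$, not necessarily positive, which has the moments of order $0,1,2$ of a standard walk and for which $\psi_0=1-\hat p_0$ does not vanish on $T\setminus\{0\}$. The moments of orders $3,\dots,n$ of a model can be prescribed at will. Indeed, some finitely supported function has the required moments, because monomials are linearly independent on $Z$. Adding to $\psi_0$ a large multiple of $(\sum_j(1-\cos e_j\cdot\xi))^n$, where $(e_j)$ is a basis of $Z$, preserves these moments and makes $\real\psi_0>0$ away from $0$.

We define $\Delta_0$, $a_0$ and $U_k^0$ for a model as for a walk, using (\ref{eq:fourier}), so that $\Delta_0a_0=\delta$. The function $a_0$ satisfies (\ref{eq:series}) for all $K$, with mean zero corrections $U_k^0$. This is proved in section \ref{sec:fourier}, which does not depend on the present section. A function of sublinear growth annihilated by $\Delta_0$ or $\Delta_0^*$ is constant, since its Fourier transform is supported at $0$. We refer to this as Liouville's theorem.

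\begin{lem}\label{lem:N}
For every model there is a smooth real function $N$ on $\RR^d$ such that $g:=\Delta_0N$ differs from $a_0$ by a constant on $Z$, and for every $\alpha$,
\begin{equation}\label{eq:N}
\partial^\alpha(N-N_C)(x)=O(|x|^{7/2-d-|\alpha|}),\qquad|x|\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Take an even $\beta\ge0$ in $C_c^\infty(\RR^d)$, equal to $1$ near $0$, whose translates by $Z^*$ sum to $1$. Then $b=\beta\psi_0^{-2}-4|\xi|^{-4}$ satisfies $\partial^\alpha b=O(|\xi|^{-7/2-|\alpha|})$ on all of $\RR^d\setminus\{0\}$. Use a radial partition of unity to cut $b$ into pieces $b_\rho$ supported where $|\xi|\asymp\rho$, $\rho\in2^{\mathbb Z}$. Integration by parts gives, for every $M$,
\[
\partial^\alpha\FF b_\rho(x)=O\big(\rho^{d-7/2+|\alpha|}(1+\rho|x|)^{-M}\big).
\]
If $d\le3$, subtract from $\FF b_\rho$ its Taylor polynomial of degree $3-d$ at $0$. The derivatives of order $|\alpha|\le3-d$ are then at most $C|x|^{7/2-d-|\alpha|}\min(\rho|x|,(\rho|x|)^{-1})^{1/2}$. Let $N-N_C$ be the sum of these functions over $\rho$, as a tempered distribution. Summing the estimates gives (\ref{eq:N}).

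$N$ is the transform of a distribution equal to $\beta\psi_0^{-2}$ away from $0$. This distribution has compact support, so $N$ is smooth. Moreover $\Delta_0^2N-\FF\beta$ is a polynomial. It tends to zero by (\ref{eq:N}), so it vanishes. Since $\FF\beta=\delta$ on $Z$, Liouville's theorem applies to $g-a_0$.
\end{proof}

Let us record some consequences of (\ref{eq:N}). We have $\partial^\alpha N=O(\ang x^{4-d-|\alpha|})$ and $\partial^\alpha g=O(\ang x^{2-d-|\alpha|})$ whenever the exponent is negative. Hence $g_y(x):=g(x-y)-g(x)$ tends to $0$ as $x\to\infty$, and
\begin{equation}\label{eq:gy}
|g_y(x)|\le C\log\ang y,\qquad\sum_{|x|\le r}|g_y(x)|\le Cr^2\log\ang y\quad(r\ge1).
\end{equation}
Let $P$ be the polynomial multiplying $\log|x|$ in $N_C$, so that $P=0$ unless $d=2,4$, and put $N^r=N-P\log r$. Then $N^r(x)=r^{4-d}N_C(x/r)+(N-N_C)(x)$. In particular, for all $\alpha$,
\begin{equation}\label{eq:Nr}
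\partial^\alpha N^r(x)=O(r^{4-d-|\alpha|})\qquad\text{when }|x|\asymp r .
\end{equation}

Put $\theta(z)=\ang z^{2-d}\eps(\ang z)$ and fix $0<\eta<1$. Let $W$ be the space of functions $u$ on $Z$ with $\|u\|_W:=\sum\ang y^\eta|u(y)|<\infty$ and $\sum u=0$. For $u\in W$ the function $g*u=\sum u(y)g_y$ tends to zero, by (\ref{eq:gy}), and $\Delta_0(g*u)=u$. Let $I$ be the Banach space of those $u\in W$ for which
\[
\|u\|_I:=\|u\|_W+\sup_{z\in Z}|g*u(z)|/\theta(z)<\infty .
\]

\begin{lem}\label{lem:algebra}
If $u\in I$, $w\in W$ and $(\delta+u)*(\delta+w)=\delta$, then $w\in I$.
\end{lem}

\begin{proof}
We first prove an inequality of the kind used by Brandenburg \cite{Br}:
\begin{equation}\label{eq:tame}
\|u*v\|_I\le C\big(\|u\|_I\|v\|_W+\|u\|_W\|v\|_I\big),\qquad u,v\in I .
\end{equation}
The norm of $W$ is submultiplicative. So with $e=g*u$ and $f=g*v$, we need only bound $e*v(z)$. For bounded $z$ use $\|e\|_\infty\|v\|_1$. For large $r=|z|$, since $v=\Delta_0f$,
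\[
e*v=\big((1-\varphi_r)e\big)*v+\Delta_0(\varphi_re)*f .
\]
At $z$ the first term is at most $C\theta(z)\|u\|_I\|v\|_1$. The second involves $f$ only outside the ball of radius $r/5$, so it is at most $C\theta(z)\|v\|_I\|\Delta_0(\varphi_re)\|_1$. As $e=\sum u(y)g_y$, it suffices to show that $\|\Delta_0(\varphi_rg_y)\|_1\le C\log\ang y$. Now $\Delta_0(\varphi_rg_y)(x)$ equals
\[
\varphi_r\Delta_0g_y+g_y\Delta_0\varphi_r+\sum_tp_0(t)\big(\varphi_r(x-t)-\varphi_r(x)\big)\big(g_y(x-t)-g_y(x)\big),
\]
and all three terms vanish for $|x|>r$. The first has $\ell^1$ norm at most $2$. The second is handled by (\ref{eq:gy}) and $\Delta_0\varphi_r=O(r^{-2})$. The third is at most $Cr^{-1}(\ang x^{1-d}+\ang{x-y}^{1-d})$, so its norm is bounded. This proves (\ref{eq:tame}).

Next, $I$ is dense in $W$. Indeed $I$ contains all translates of $p_0-\delta$. A continuous functional vanishing on them is given by a function of growth $O(\ang y^\eta)$ annihilated by $\Delta_0^*$. That function is constant, so the functional vanishes on $W$.

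Choose $w'\in I$ close to $w$ in $W$, and put
\[
v=\delta-(\delta+u)*(\delta+w')=(\delta+u)*(w-w').
\]
Then $v\in I$, and $\|v\|_W$ is as small as we wish. By (\ref{eq:tame}) and induction, $\|v^{*n}\|_I\le n(C\|v\|_W)^{n-1}\|v\|_I$. Hence $\delta+w=(\delta+w')*\sum_{n\ge0}v^{*n}$ lies in $\delta+I$.
\end{proof}

This lemma reduces the theorem to a question which is linear in $p$.

\begin{lem}\label{lem:linear}
Let $R$ be standard with a finite moment of some order greater than $2$. Let $p_0$ be a model and $q=p-p_0$. Then $a-a_0=\mathrm{const}+O(\theta)$ if and only if $N*q=O(\theta)$ on $Z$.
\end{lem}

\begin{proof}
Choose $\eta$ with $\EE|R|^{2+2\eta}<\infty$, and put $u=g*q$. The moments of $q$ of order at most $2$ vanish, so
\[
u(x)=\sum_yq(y)\Big(g_y(x)+y\cdot\nabla g(x)-\tfrac12(y\cdot\nabla)^2g(x)\Big).
\]
For $|x|>2\ang y$ the bracket is $O(|y|^3|x|^{-d-1})$. For $|x|\le2\ang y$ we sum its three terms separately, using (\ref{eq:gy}) for the first. Altogether its $\ell^1$ norm with weight $\ang x^\eta$ is $O(\ang y^{2+\eta}\log\ang y)$, and so $\|u\|_W<\infty$.

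From $\Delta_0u=q$ we get $1+\hat u=\psi/\psi_0$ away from $0$. Therefore $\hat u(0)=0$, and $1+\hat u$ has no zeros. Wiener's lemma for the weight $\ang y^\eta$ gives $w\in W$ with $1+\hat w=\psi_0/\psi$. By (\ref{eq:fourier}),
\[
a(z)-a_0(z)=\sum_yw(y)\big(a_0(z-y)-a_0(-y)\big)=\mathrm{const}+g*w(z).
\]
Since $g*w\to0$, the first condition of the lemma says that $w\in I$. By lemma \ref{lem:algebra}, applied in both directions, this is equivalent to $u\in I$.

It remains to check that $g*u=N*q$. Applying $\Delta_0$ to either side gives $u$, so it is enough to show that $N*q\to0$. In $\sum q(y)N(z-y)$ we may replace $N(z-y)$ by its second order Taylor remainder in $y$. The third derivatives of $N$ are $O(1/\ang x)$. Hence this remainder tends to $0$ as $z\to\infty$ and is $O(|y|^2\log\ang y)$ uniformly in $z$, and dominated convergence applies.
\end{proof}

We shall use Karamata's theorem in the following form. If (T) holds and $q=p-p_0$, then
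\begin{equation}\label{eq:karamata}
\begin{aligned}
\sum_{|y|>r}|q(y)||y|^j&=O(r^{j-2}\eps(r))&&\text{for real }0\le j<s+2,\\
\sum_{|y|\le r}|q(y)||y|^j&=O(r^{j-2}\eps(r))&&\text{for real }j>s+2.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:conditions}
Let $R$ be as in lemma \ref{lem:linear}. Then {\rm(T)}, {\rm(B)} and {\rm(L)} hold if and only if $N*q=O(\theta)$ for some model. When they hold, the model may be taken to have the same moments of order less than $s+2$ as $R$.
\end{lem}

\begin{proof}
Assume the three conditions. Choose a model with the stated moments. If $s$ is an integer, require also that $\sum p_0H=c_H$ for $H$ in a basis of the polynomials in (B). Then for all these polynomials
\begin{equation}\label{eq:B}
\Big|\sum_{|y|\le r}q(y)H(y)\Big|\le C\|H\|\,\ell(r)\qquad(r\text{ large}).
\end{equation}
Let $r=|z|$ be large. Since $\deg P\le2$ we have $N*q(z)=\sum q(y)N^r(z-y)$. We split this sum into three parts.

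For $|y|\le r/2$ expand $N^r(z-y)$ in $y$ up to order $n=\lfloor s\rfloor+2$. By (\ref{eq:Nr}) and (\ref{eq:karamata}) with $j=n+1$, the remainder contributes $O(\theta(z))$. So does each term of order $j<s+2$, because the corresponding moments of $q$ vanish and may be summed over $|y|>r/2$ instead. If $s$ is an integer there remains the term of order $n=s+2$, namely
\[
\frac{(-y\cdot\nabla)^nN_C(z)}{n!}+O\big(|y|^nr^{7/2-d-n}\big).
\]
The error contributes $O(\theta(z))$, by (\ref{eq:karamata}) with $j=n+\frac12$. The main part is a homogeneous Taylor term of the biharmonic function $y\mapsto N_C(z-y)$. It is therefore a biharmonic polynomial, of norm $O(r^{2-d-s})$, and (\ref{eq:B}) applies.

For $|y-z|\le r/2$ we have $q=p$. There $|N^r(z-y)|$ is at most $Cr^{4-d}$ if $d\le3$, and at most $C\kappa_r(z-y)$ if $d\ge4$. We use (T) or (L) accordingly. For the remaining $y$ we have $|N^r(z-y)|\le Cr^{4-d}(|y|/r)^{2+s/2}$, and we use (\ref{eq:karamata}). Thus $N*q=O(\theta)$.

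Conversely, let $f=N*q=O(\theta)$, and note that $q=\Delta_0^2f$. Let $H$ be a polynomial of degree $j$ with $(\Delta_0^*)^2H=0$. Then $(\Delta_0^*)^2(H\varphi_r)$ is $O(r^{j-4})$ and is supported where $|y|\asymp r$. Hence
\begin{equation}\label{eq:test}
\sum qH\varphi_r=\sum f\,(\Delta_0^*)^2(H\varphi_r)=O(r^{j-2}\eps(r)).
\end{equation}
For $H=1$ and $r$ large the left side is $\EE\varphi_r(R)-1$, and (T) follows.

On polynomials, $(\Delta_0^*)^2$ is $\frac14\Delta_C^2$ plus derivatives of higher order, and $\Delta_C^2$ maps the homogeneous polynomials of degree $j$ onto those of degree $j-4$. So for $H$ as in (B) there is an $H'$ of lower degree with $(\Delta_0^*)^2(H+H')=0$. By (\ref{eq:test}), $\sum q(H+H')\varphi_r=O(\ell(r))$. By (\ref{eq:karamata}), $\sum qH'\varphi_r$ is a constant plus $O(\ell(r))$. By (T), replacing $\varphi_r$ with the indicator of $|y|\le r$ changes $\sum pH\varphi_r$ by $O(\ell(r))$. This gives (B).

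Finally let $d\ge4$. Then $N_C$ is a positive multiple of $|x|^{4-d}$ or of $-\log|x|$. By (\ref{eq:N}) there is a finitely supported $v$ such that $N^r+v\ge c\kappa_r>0$ at all lattice points with $|x|\le3r/4$, for all large $r$. Put $M=\varphi_r(N^r+v)$ with $r=|z|$. The function $\Delta_0^2M$ equals $\delta+\Delta_0^2v$ for $|x|\le r/3$, is $O(r^{-d})$ elsewhere by (\ref{eq:Nr}), and vanishes for $|x|>4r/5$. Its $\ell^1$ norm is thus bounded, and
\[
M*p(z)=M*q(z)=(\Delta_0^2M)*f(z)=O(\theta(z)).
\]
Since $p\ge0$, this gives (L).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:iff}]
If (b) holds, lemmas \ref{lem:conditions} and \ref{lem:linear} give $a-a_0=\mathrm{const}+O(\theta)$ for a model with $U_k^0=U_k$ for $k<s$. The expansion of $a_0$ then gives (a). The last assertion of the theorem follows, since (\ref{eq:main}) determines $V_k$ for $k<s$.

Assume (a). For any model let $e=a-a_0-\mathrm{const}$, with the constant chosen so that $e\to0$. Then $e=O(\ang z^{2-d-\sigma})$, where we fix $0<\sigma<\min(s,1)$. From $\Delta a=\Delta_0a_0=\delta$ we get $\Delta\Delta_0e=-q$. So for $\chi\in C_c^\infty(\RR^d)$,
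\begin{equation}\label{eq:key}
\sum q\chi_r=-\sum e\,\Delta^*\Delta_0^*\chi_r .
\end{equation}

\emph{Step 1: $R$ satisfies the hypothesis of lemma \ref{lem:linear}.} The right side of (\ref{eq:key}) is $\Phi(0)-\EE\Phi(R)$, where $\Phi(x)=\sum_ye(y)(\Delta_0^*\chi_r)(x+y)$. The sum of $|e|$ over any ball of radius $Cr$ is $O(r^{2-\sigma})$, so $|\partial^\alpha\Phi|\le Cr^{-\sigma-|\alpha|}$ on $\RR^d$. By Taylor's formula,
\[
\Big|\sum q\chi_r\Big|\le Cr^{-\sigma}S(r),\qquad S(r):=\EE\min\Big(1,\frac{|R|^2}{r^2}\Big)+\frac{|\EE(R;|R|\le r)|}r .
\]
Hence $|\EE\chi_r(R)-\chi(0)|\le Cr^{-2}+Cr^{-\sigma}S(r)$. Apply this first to a $\chi$ with $\chi(0)-\chi(x)\ge c\min(1,|x|^2)$, and then to functions equal to a coordinate on the unit ball. We get $S(r)\le Cr^{-2}+Cr^{-\sigma}S(r)$, so $S(r)=O(r^{-2})$. Therefore $\sum q\chi_r=O(r^{-2-\sigma})$ for every $\chi$. The choice $\chi=\varphi$ gives $\PP(|R|>r)=O(r^{-2-\sigma})$. The choices $\chi=x^\alpha\varphi$ with $|\alpha|\le2$ then show that $R$ is standard.

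\emph{Step 2: some model has $e=O(\theta)$.} In view of lemmas \ref{lem:linear} and \ref{lem:conditions}, this will finish the proof. We match the terms one at a time. Let $1\le k\le s$, and suppose the model has $U_j^0=V_j$ for $1\le j<k$. With $D=V_k-U_k^0$,
\[
e(z)=D(z)+O\big(\theta(z)+|z|^{1-d-k}\big).
\]
If $\liminf r^k\eps(r)>0$, then already $e=O(\theta)$. Otherwise let $r\to\infty$ along a sequence on which $r^k\eps(r)\to0$. Lemmas \ref{lem:linear} and \ref{lem:conditions} apply with the regularly varying function $\eps(r)+r^{-k}$ in place of $\eps$. They give $\PP(|R|>br)=O(r^{-k-2})$ along the sequence, for each $b>0$.

Let $\chi$ vanish for $|x|\le3b$. For $|y|\le br$ we have
\[
|\Delta^*\Delta_0^*\chi_r(y)|\le Cr^{-2}\PP(|R|>br),
\]
so these $y$ contribute $O(r^{-k-2-\sigma})$ to (\ref{eq:key}). For $|y|>br$ we have $e(y)=O(r^{2-d-k})$. Moreover
\[
\big\|\Delta^*\Delta_0^*\chi_r-\tfrac14r^{-4}(\Delta_C^2\chi)_r\big\|_1=o(r^{d-4}).
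\]
To see this, note that the second order Taylor remainder in $t$ of $\Delta_0^*\chi_r(\cdot+t)$ has $\ell^1$ norm at most $Cr^{d-4}|t|^2\min(1,|t|/r)$, and take the expectation with $t=R$. What is left of (\ref{eq:key}) is a Riemann sum, and we obtain
\begin{equation}\label{eq:limit}
r^{k+2}\,\EE\chi(R/r)\longrightarrow-\frac1{4\vol Z}\int D\,\Delta_C^2\chi\,dx .
\end{equation}
So $-\Delta_C^2D$ is a nonnegative measure on $\RR^d\setminus\{0\}$. It annihilates radial test functions, because $D$ has mean zero on spheres. Hence it is zero.

Extend $D$ to a tempered distribution on $\RR^d$. Then $\Delta_C^2D$ is supported at $0$, so $D$ is a polynomial plus $Q(\partial)N_C$ for some polynomial $Q$. Comparing homogeneous parts, $D=Q(\partial)N_C$ away from $0$, with $Q$ real and homogeneous of degree $k+2$. By (\ref{eq:top}) there is a new model, with the same moments of order less than $k+2$, for which $U_k^0=V_k$. Once all $k\le s$ are matched, $e=O(\theta)$.
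\end{proof}

\begin{cor*}
Theorem \ref{thm:iff} remains true with $\ell=1$ and every $O$ replaced by $o$. A standard walk has an expansion with mean zero corrections to all orders if and only if all its moments are finite.
\end{cor*}

\begin{proof}
Finitely many functions tending to $0$ are all $O(\ell)$ for some slowly varying $\ell\to0$. This gives the first claim. For the second, take $\ell=1$. Then (T) for all $s$ means that all moments are finite, and this implies (B) and (L).
\end{proof}

In particular, let $n\ge1$ be an integer. A standard walk has an expansion with remainder $o(|z|^{2-d-n})$ whenever $|R|^{n+2}$ (for $d\le3$), $|R|^{n+2}\log\ang R$ (for $d=4$) or $|R|^{n+d-2}$ (for $d\ge5$) is integrable. None of these moment conditions is necessary. Take $p(y)=c\ang y^{-d-n-2}/\log\ang y$ on $\mathbb Z^d$, and dilate it to be standard. Then $\EE|R|^{n+2}=\infty$, but (T) and (L) hold with $s=n$ and $\ell=1/\log\ang r$. So does (B), by comparison with an integral, since $H$ is a sum of spherical harmonics of degrees $n$ and $n+2$.

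\begin{rem*}
The mean zero requirement can fail only for very special tails. Suppose that (\ref{eq:main}) holds without it, that $V_k$ is the first term with nonzero mean, and that $r^k\eps(r)\to0$. The proof is unchanged up to (\ref{eq:limit}). As $|x|^{2-d-k}$ is not biharmonic, radial test functions give $\PP(|R|>r)\sim cr^{-k-2}$ with $c>0$.

This case does occur, so the requirement cannot be deleted. The sequence $\frac12(1+\frac1{n+1})$ is log-convex, hence a renewal sequence \cite{Ka}. Observe the simple walk at the renewal times. Up to a constant, the new potential is $\frac12a(z)-\frac12\sum P_n(z)/(n+1)$. By lemmas 3 and 4 of \cite{KS} the last sum has an expansion to all orders, beginning with a positive multiple of $|z|^{-d}$. We do not classify expansions of this kind.
\end{rem*}

\section{The Fourier approach}\label{sec:fourier}

We now ask how the constant in (\ref{eq:series}) depends on $K$. By the corollary, the question arises only when all moments are finite.

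\begin{thm}\label{thm:exp}
Let $R$ be a standard walk with all moments finite. Then $\EE e^{c|R|}<\infty$ for some $c>0$ if and only if there are $\lambda$ and $C$ such that
\begin{equation}\label{eq:gevrey}
\Big|a(z)-\lambda-\sum_{0\le k<K}U_k(z)\Big|\le C^KK!\,|z|^{2-d-K}\qquad\text{for all }K\ge1,\ z\ne0 .
\end{equation}
If $R$ is bounded, then $0<\limsup(\|U_k\|/k!)^{1/k}<\infty$.
\end{thm}

Taking $K=\lfloor|z|/(eC)\rfloor$ in (\ref{eq:gevrey}) makes the error $O(e^{-c|z|})$. In this section constants do not depend on $k$, $K$ or $\alpha$.

By polarization, a homogeneous polynomial of degree $n$ satisfies $|Q(\zeta)|\le(C|\zeta|)^n\|Q\|$ on $\mathbb C^d$. Also $|\zeta\cdot\zeta|\ge c|\xi|^2$ when $\xi$ is real and $|\zeta-\xi|\le|\xi|/4$. So Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|\partial^\alpha h(\xi)|\le C^{k+|\alpha|+1}\alpha!\,\|h\|\,|\xi|^{k-2-|\alpha|},\qquad h\in\mathcal H_k .
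\end{equation}
On the sphere, $h\in\mathcal H_k$ is a sum of spherical harmonics of degrees $j\le3k$ with $j\equiv k\pmod2$. Let $\tilde h\in\mathcal H_k$ be the part with $j\ge k$. Then $h-\tilde h$ is a homogeneous polynomial of degree $k-2$, and is zero if $k<2$.

\begin{lem}\label{lem:bochner}
Let $k\ge1$ and $h\in\mathcal H_k$. Away from $0$, the function $\FF h=\FF\tilde h$ is a homogeneous polynomial of degree $3k$ divided by $|x|^{4k+d-2}$, and it has mean zero on spheres. Further,
\[
\|\tilde h\|\le C^k\|h\|,\qquad C^{-k}k!\,\|\tilde h\|\le\|\FF h\|\le C^kk!\,\|\tilde h\| .
\]
\end{lem}

\begin{proof}
We use Bochner's formula \cite[chapter IV, theorem 4.1]{SW}, continued analytically in the exponent. If $Y$ is a spherical harmonic of degree $j$, then away from $0$ the transform of $|\xi|^{k-2}Y(\xi/|\xi|)$ is
\[
\frac{\vol Z}{\pi^{d/2}}\,i^{-j}2^{k-2}\,\frac{\Gamma((j+k+d-2)/2)}{\Gamma((j-k+2)/2)}\,|x|^{2-d-k}Y(x/|x|).
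\]
For $j=k+2l$ with $0\le l\le k$, the quotient is $\Gamma(k+l+\frac d2-1)/l!$, which lies between $C^{-k}k!$ and $C^kk!$. This proves the inequalities for the $L^2$ norm on the sphere. On harmonics of degree at most $3k$ that norm agrees with $\|\cdot\|$ up to a factor polynomial in $k$. The mean is zero because $j\ge1$.
\end{proof}

Fix a small $\rho>0$. There are smooth cutoffs $\beta_K$, supported in $|\xi|<\rho$ and equal to $1$ for $|\xi|\le\rho/2$, with $|\partial^\alpha\beta_K|\le(CK)^{|\alpha|}$ for $|\alpha|\le K+d$. This construction is due to Ehrenpreis; see \cite[theorem 1.4.2]{Ho}.

\begin{lem}\label{lem:theta}
Let $(f_k)$ be either $(h_k)$ or $(\tilde h_k)$, and assume $\|f_k\|\le C^{k+1}$. Consider $\Theta_K=1/\psi-\beta_K\sum_{k<K}f_k$ as a function on $T$. Then there are constants $\lambda_K$ such that for $K\ge1$ and $z\in Z\setminus\{0\}$,
\[
\Big|a(z)-\lambda_K-\sum_{k<K}U_k(z)+\int_T\Theta_Ke^{-iz\cdot\xi}dm\Big|\le(CK)^K|z|^{-K-d}.
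\]
\end{lem}

\begin{proof}
Put $f=\sum_{k<K}f_k$. Since $\Theta_K=O(1/|\xi|)$ is integrable, (\ref{eq:fourier}) gives
\[
a(z)=\mathrm{const}-\int_T\Theta_Ke^{-iz\cdot\xi}dm+\int_{\RR^d}(1-e^{-iz\cdot\xi})\beta_Kf\,dm .
\]
On $\RR^d\setminus\{0\}$ the last integral has gradient $\FF(i\xi\beta_Kf)$. So does $\sum_{k<K}U_k+\FF((1-\beta_K)f)$, and hence the two differ by a constant. By (\ref{eq:cauchy}), the derivatives of order $K+d$ of $(1-\beta_K)f$ have $L^1$ norm at most $(CK)^K$. This gives the required bound on its transform.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:exp}]
Suppose $R$ has an exponential moment, so that $\psi$ is holomorphic near $\RR^d$. This part of the proof applies equally to models. Let $\zeta\in\mathbb C^d$ be within $\frac14$ of a real unit vector. If $\rho$ is small, $t^2/\psi(t\zeta)$ is holomorphic and bounded for $|t|<2\rho$, uniformly in $\zeta$, and its Taylor coefficients are the $h_k(\zeta)$. Hence $\|h_k\|\le C^{k+1}$, and
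\[
\Big|\frac1{\psi(\zeta)}-\sum_{k<K}h_k(\zeta)\Big|\le C^K|\xi|^{K-2}\qquad\text{for }0<|\xi|\le\rho,\quad|\zeta-\xi|\le|\xi|/4 .
\]
Take $f_k=h_k$ and $K\ge3$. By Cauchy's estimates $\Theta_K\in C^{K-3}(T)$, with derivatives bounded by $(CK)^K$. Its Fourier coefficients are therefore at most $(CK)^K|z|^{3-K}$. Apply lemma \ref{lem:theta} with $K+d+1$ in place of $K$, and use lemma \ref{lem:bochner} to move $U_K,\dots,U_{K+d}$ into the error. This gives (\ref{eq:gevrey}). The additive constant is $\lim(a-U_0)$, so it does not depend on $K$.

Conversely, assume (\ref{eq:gevrey}). Subtract the cases $K=k$ and $K=k+1$ and let $z\to\infty$ along lattice rays. This gives $\|U_k\|\le C^kk!$, and so $\|\tilde h_k\|\le C^{k+1}$. Apply lemma \ref{lem:theta} with $f_k=\tilde h_k$. The Riemann--Lebesgue lemma shows that $\lambda_K=\lambda$, so the Fourier coefficients of $\Theta_K$ at $z\ne0$ are at most $(CK)^K|z|^{2-d-K}$. For $K\ge4$ it follows that $\Theta_K\in C^{K-3}(T)$, and that its derivatives of order $K-3$ are bounded by $(CK)^K$. Near $0$,
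\[
\Theta_K=\sum_{k<K}(h_k-\tilde h_k)+O_K(|\xi|^{K-2}).
\]
Thus $h_{K-1}-\tilde h_{K-1}$ is the Taylor term of degree $K-3$ of $\Theta_K$, and its norm is at most $(CK)^K/(K-3)!$. We conclude that $\|h_k\|\le C^{k+1}$. So for each unit vector $\omega$ the Taylor series of $t^2/\psi(t\omega)$ has a positive radius of convergence, and then so does that of $\psi(t\omega)$. This says that $\EE(\omega\cdot R)^{2n}\le C^n(2n)!$, and $R$ has an exponential moment.

Finally let $R$ be bounded. We have seen that the limit superior is finite. Suppose it is zero. Then $\|\tilde h_k\|^{1/k}\to0$, so $\sum\tilde h_k$ converges locally uniformly on the complement of the cone $\mathcal C=\{\zeta\in\mathbb C^d:\zeta\cdot\zeta=0\}$. The power series $\sum(h_k-\tilde h_k)$ converges in a complex ball $B$ around $0$. The sum of the two series equals $1/\psi$ at small real points, so its product with $\psi$ is $1$ throughout the connected set $B\setminus\mathcal C$.

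Hence the zero set of $\psi$ in $B$, which is a hypersurface through $0$, is contained in $\mathcal C$. As $d\ge2$, it contains a point $\zeta\ne0$. The cone is a smooth hypersurface near $\zeta$, so the two sets coincide there. In particular $\psi(t\zeta)=0$ for $t$ near $1$, and thus
\[
\sum_yp(y)e^{it\zeta\cdot y}=1\qquad\text{for all }t\in\mathbb C .
\]
The sum is finite, $p\ge0$, and distinct exponentials are linearly independent. So $\zeta\cdot y=0$ on the support of $p$, which forces $\zeta=0$. This is a contradiction.
\end{proof}

\section{Explicit constants}

Kozma and Schreiber computed many terms for the walks on $\mathbb C$ whose step is a uniform $n$th root of unity, with $n=4$ (the simple walk) and $n=3$ (the directed triangular lattice). In both cases they found coefficients of constant sign. We show that this holds to all orders. To compare with their formulas, note that $\bar z^l/z^{j+1}$ and $z^{j+l+1}/|z|^{2j+2}$ have the same real part.

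\begin{thm}\label{thm:sign}
For $n=3$ and $n=4$, with $\tau=2\vol Z/\pi$, the expansion is
\[
a(z)\sim\tau\log|z|+\lambda-\tau\real\sum_{j\ge l\ge0}c_{jl}\frac{\bar z^l}{z^{j+1}},\qquad\text{with all }c_{jl}\ge0 .
\]
For $n=4$ its terms satisfy $\limsup(\|U_k\|/k!)^{1/k}=1/\log(3+2\sqrt2)$.
\end{thm}

\begin{proof}
These walks are dilates of standard ones, and dilation preserves the formula $U_k=-\FF h_k$. Put $u=i\bar\xi/2$ and $v=i\xi/2$. Then the kernel of $\FF$ is $e^{-uz-v\bar z}$, and
\[
-\psi=L(u,v):=\EE e^{uR+v\bar R}-1=uv+\text{higher terms}.
\]
Differentiating $U_0=\tau\log|z|$ gives $\FF(1/v)=-\tau/(2z)$. Multiplication by $u$ corresponds to $-\partial_z$, and $\partial_v$ corresponds to multiplication by $\bar z$. Hence
\[
\FF(u^jv^{-l-1})=-\frac\tau2\,\frac{j!}{l!}\,\frac{(-\bar z)^l}{z^{j+1}},\qquad j\ge l\ge0 .
\]
For $k\ge1$, $h_k$ is a Laurent polynomial of degree at least $-1$, so each of its monomials has at most one negative exponent. Those with none do not contribute to $U_k$. Since $\psi(-\xi)=\overline{\psi(\xi)}$, the other two kinds give conjugate contributions.

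For small $u\ne0$, Rouch\'e's theorem shows that $L$ has a single zero $v=f(u)$ in $|v|<|u|$. The coefficient of $v^{-l-1}$ in $1/L$ on the circle $|v|=|u|$ is the residue of $v^l/L$ at this zero. So the expansion has the stated form, with
\begin{equation}\label{eq:cjl}
c_{jl}=\frac{j!}{l!}\,[u^j]\,\frac{(-f(u))^l}{L_v(u,f(u))},
\end{equation}
where $L_v=\partial_vL$ and $[u^j]$ extracts a coefficient.

We now parametrize the curve $L=0$. For $n=4$ the parameter is that of the discrete exponentials in Kenyon's formula \cite{Ke}. Let $\Pi(w)=(1+w)^3$ if $n=3$, and $\Pi(w)=(1+\sqrt2w+w^2)^2$ if $n=4$. Put $b=\Pi'(0)$ and $F=\Pi/(1+w^n)$. In both cases $F'/F=b(1-w^{n-2})/(1+w^n)$. Define functions of $x$ by
\[
w'=1+w^n,\quad w(0)=0,\qquad u=bx,\qquad v=-b\int_0^xw^{n-2}dx .
\]
Then $e^{u+v}=F(w)$. If $\omega^n=1$ then $w(\omega x)=\omega w(x)$, so $e^{\omega u+\bar\omega v}=F(\omega w)$. Averaging over $\omega$ gives $L=0$ and $L_v=bw/(1+w^n)$. Thus $v=f(u)$ and $1/L_v=w'/(bw)$.

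The Taylor coefficients of $w$, and hence of $-f$, are nonnegative. By (\ref{eq:cjl}) it remains to prove the same for $y=w'/w-1/x=\sum_{j\ge1}y_jx^j$. Put $Y=\frac n{n-1}w^{n-1}=\sum Y_jx^j$. From $w''/w=Y'$ we get $y'+2y/x=Y'-y^2$. The series
\[
Y'-Y^2=nw^{n-2}+\Big(n-\frac{n^2}{(n-1)^2}\Big)w^{2n-2}
\]
has nonnegative coefficients. So if $0\le y_i\le Y_i$ for all $i<j$, then
\[
0\le[x^{j-1}](Y'-Y^2)\le(j+2)y_j\le[x^{j-1}]Y'=jY_j .
\]
By induction $0\le y_j\le Y_j$ for all $j$, and so $c_{jl}\ge0$.

It follows that $\|U_k\|=\tau\sum_lc_{k+l-1,l}$. By (\ref{eq:cjl}) and the binomial series this equals $\tau(k-1)!\Res_{0}\,(u+f(u))^{-k}\,du/L_v$. For $n=4$ substitute $t=u+f(u)=\log F(w)$. Then $\cosh t=1+4w^2/(1+w^4)$, whence $(w\,dt/dw)^2=(\cosh t-1)(3-\cosh t)$. Since $du/L_v=dw/w$, we obtain
\[
\|U_k\|=\frac2\pi\,(k-1)!\;[t^k]\,\frac t{\sqrt{(\cosh t-1)(3-\cosh t)}} .
\]
The last function has radius of convergence $\log(3+2\sqrt2)$.
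\end{proof}

For $n=4$, (\ref{eq:cjl}) gives $c_{21}=\frac1{12}$, $c_{30}=\frac3{40}$ and $c_{52}=\frac5{48}$, in agreement with \cite{KS}. For $n=3$ it gives $c_{11}=\frac16$, $c_{32}=\frac1{12}$ and $c_{20}=\frac1{18}$. These are the numbers listed in the preprint of \cite{KS}, where, however, the whole correction appears with a plus sign. By theorem \ref{thm:sign} the sign is negative for both walks.

\end{document}
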